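\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bD}{\mathbf D}
\newcommand{\bI}{\mathbf I}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bS}{\mathbf S}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}
\newcommand{\bX}{\mathbf X}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\begin{document}
\title{A Short Convergence Proof for POTDC Robust Adaptive Beamforming
with General-Rank Signal Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Worst-case robust adaptive beamforming (RAB) for a general-rank source
with a positive semi-definite covariance is a difference-of-convex (DC)
program. Khabbazibasmenj and Vorobyov designed the polynomial time DC
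(POTDC) algorithm for it. Their main result is that the algorithm
converges to a Karush-Kuhn-Tucker (KKT) point, which is globally optimal
if a certain one-dimensional optimal value function is convex. We give a
short self-contained proof. The linearized constraint is rewritten as a
lower bound on a single trace, after which rescaling yields both a
descent inequality and the multipliers. No regularity assumption is
needed, and the whole sequence of linearization points is shown to
converge. A two-sensor example shows that the optimal value function,
which was conjectured to be convex, need not be, and that the algorithm
can then miss the global optimum.
\end{abstract}

\section{Introduction}
An adaptive beamformer trained on data containing the desired signal may
cancel that signal when its covariance matrix is known imprecisely. For
sources of arbitrary rank, a closed-form worst-case remedy was given in
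\cite{SGLW}. It is conservative, since it admits indefinite signal
covariance matrices. Placing the error in a square root of the covariance
matrix \cite{CG} removes this defect but leads to a non-convex problem,
which was solved approximately in \cite{CG} and \cite{XMW}.

Khabbazibasmenj and Vorobyov \cite{KV} reduced this problem to minimizing
a function $k(\alpha)$ of one variable and introduced the POTDC
algorithm, which solves one semi-definite program (SDP) per iteration.
Their main result \cite[Lemma~5 and the discussion after it]{KV} is that
the objective values are non-increasing, that the algorithm converges to
a KKT point, and that this point is globally optimal if $k$ is convex.
The journal version \cite{KVj} adds a global guarantee for sufficiently
small mismatch, which is not our subject. A different algorithm, based on
second-order cone programs, appears in \cite{HV}.

The argument of \cite{KV} rests on three outside results: strong duality
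for complex quadratic programs with two constraints \cite{BE},
directional differentiability of the value of a parametric SDP
\cite{Sh}, and a convergence theorem for inner convex approximations
\cite{BBT}. The last belongs to a general theory going back to \cite{MW},
in which the KKT property is obtained under a constraint qualification.
For example, Lu \cite{Lu} uses Robinson's error bound to show that
accumulation points at which Slater's condition holds are KKT points.

Our proof needs none of these results. We observe that the linearized
constraint reads $\tr(\bC\bW)\ge1$ for an explicit matrix $\bC$, so any
slack can be removed by scaling $\bW$ down. Scaling the previous iterate
gives a descent inequality. Scaling an arbitrary rank-one matrix gives a
matrix inequality whose limit is the KKT system. The only result we
import is the Lagrange multiplier rule for convex programs, and it is
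used only if the iteration stalls at the upper bound imposed on $\alpha$.
Two ingredients are classical: the rank reduction in Lemma~1 \cite{Pa}
(see \cite{HZ} for the complex case), and Ostrowski's observation
\cite{Os} that a bounded sequence with vanishing steps has a connected
set of accumulation points.

Sections II and III set up the model and the optimization problems.
Section IV states the theorem, Section V shows by examples where its
conclusions stop, and Section VI concludes. All proofs are in the
Appendix.

\section{System Model and Preliminaries}
An array of $M$ sensors receives a desired signal, interference, and
noise, and combines them with weights $\bw\in\mathbb C^M$. Let
$\hat{\mathbf R}\succeq0$ be the sample covariance matrix of the data and
$\bQ^H\bQ$ the presumed covariance matrix of the signal. The errors in
$\hat{\mathbf R}$ and $\bQ$ have Frobenius norms at most $\gamma>0$ and
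$\eta>0$, respectively. We write
\[
\bA=\hat{\mathbf R}+\gamma\bI\succ0,\qquad \bB=\bQ^H\bQ,\qquad
b=\lambda_{\max}(\bB),\qquad \lambda=\lambda_{\max}(\bA^{-1}\bB),
\]
so that $\bB\preceq b\bI$ and $\bB\preceq\lambda\bA$. We also put
$\bU=\mathbf u\mathbf u^H/b$, where $\mathbf u$ is a unit principal
eigenvector of $\bB$.

The multiplier rule \cite[Sec.~8.3, Theorem~1]{Lue} is used in the
following form. Let $f,g_1,g_2$ be real convex functions on a convex set
$X$, with $g_1,g_2<0$ at some point of $X$. If $\bar x$ minimizes $f$ on
$\{x\in X:g_1(x)\le0,\ g_2(x)\le0\}$, then there are $\mu_1,\mu_2\ge0$
with $\mu_jg_j(\bar x)=0$ such that $\bar x$ minimizes
$f+\mu_1g_1+\mu_2g_2$ on $X$.

\section{Problem Formulation}
The worst-case output power is $\bw^H\bA\bw$. By the triangle inequality,
the worst-case signal amplitude $\|(\bQ+\mathbf\Delta)\bw\|$ is at least
$\max\{\|\bQ\bw\|-\eta\|\bw\|,0\}$, and a multiple of $-\bQ\bw\bw^H$
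attains this value. The RAB problem is therefore
\begin{equation}\label{dc}
\min_{\bw}\ \bw^H\bA\bw\quad{\rm s.t.}\quad\|\bQ\bw\|-\eta\|\bw\|\ge1.
\end{equation}
It is feasible exactly when $b>\eta^2$, which we assume. Following
\cite{KV}, fix a feasible $\bw_0$, set
\[
\theta_1=(1-\eta/\sqrt b)^{-2}>1,\qquad\theta_2=\lambda\,\bw_0^H\bA\bw_0,
\]
and consider the lifted problem
\begin{equation}\label{lift}
\min_{\bW\succeq0,\ \alpha}\ \tr(\bA\bW)\quad{\rm s.t.}\quad
\tr(\bB\bW)=\alpha,\quad\eta^2\tr\bW\le(\sqrt\alpha-1)^2,\quad
\theta_1\le\alpha\le\theta_2 .
\end{equation}
Its optimal value for fixed $\alpha$ is denoted by $k(\alpha)$. Its
feasible set is compact. We often omit $\alpha$, since $\bW$ determines
it. Three observations will be used.
\begin{itemize}
\item[(a)] If $\bW\succeq0$ satisfies the first two constraints with
$\alpha\ge1$, then $\eta\sqrt{\alpha/b}\le\sqrt\alpha-1$, that is,
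$\alpha\ge\theta_1$.
\item[(b)] For $\alpha\in[\theta_1,\theta_2]$ the matrix $\alpha\bU$ is
feasible, because $\eta^2\tr\bU=(1-1/\sqrt{\theta_1})^2$. It satisfies
the second constraint strictly if $\alpha>\theta_1$.
\item[(c)] We have $\tr(\bB\bW)\le\lambda\tr(\bA\bW)$ for $\bW\succeq0$.
With (a), this shows that $\bw\bw^H$ is feasible for \eqref{lift} when
$\bw$ is $\bw_0$ or a minimizer of \eqref{dc}.
\end{itemize}

\textbf{Lemma~1:} For each $\bW\succeq0$ there is a vector $\bw$ with
$\bw^H\bX\bw=\tr(\bX\bW)$ for all $\bX\in\{\bA,\bB,\bI\}$.

The proof is in Subsection VII-A. If $\bW$ is feasible for \eqref{lift},
this $\bw$ is feasible for \eqref{dc} and has the same cost and the same
$\alpha$. Thus restricting $\bW$ to rank one does not change $k(\alpha)$,
and by (c) the problems \eqref{dc} and \eqref{lift} have the same optimal
value, namely $\min k$.

\section{Convergence Analysis}
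\subsection{The POTDC Iteration}
Replacing $\sqrt\alpha$ by its tangent at $\alpha=c^2$ turns the
non-convex constraint of \eqref{lift} into
\begin{equation}\label{lin}
\eta^2\tr\bW+(c-1)+\alpha(1/c-1)\le0 .
\end{equation}
The algorithm of \cite{KV} starts from any
$\alpha_0\in[\theta_1,\theta_2]$. For $i\ge1$, it takes as
$(\bW_i,\alpha_i)$ any solution of \eqref{lift} with that constraint
replaced by \eqref{lin} for $c=\sqrt{\alpha_{i-1}}$. We write
$c_i=\sqrt{\alpha_i}$ and $v_i=\tr(\bA\bW_i)$. In practice one stops when
$v_{i-1}-v_i\le\zeta$ for a given $\zeta>0$; we analyze the infinite run.

For $c>1$ define
\[
\bC(c)=\frac{\bB}{c}-\frac{\eta^2}{c-1}\,\bI .
\]
Expanding the squares shows that, for $\bW\succeq0$ and
$\alpha=\tr(\bB\bW)$,
\begin{equation}\label{id}
(c-1)\big[\tr(\bC(c)\bW)-1\big]
=\big[(\sqrt\alpha-1)^2-\eta^2\tr\bW\big]-\frac{(\sqrt\alpha-c)^2}{c}.
\end{equation}

\textbf{Lemma~2:} For $c^2\in[\theta_1,\theta_2]$, the linearized problem
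is
\[
\mathcal P(c):\qquad\min_{\bW\succeq0}\ \tr(\bA\bW)\quad{\rm s.t.}\quad
\tr(\bC(c)\bW)\ge1,\quad\tr(\bB\bW)\le\theta_2,
\]
and it has a solution. Its feasible points are feasible for \eqref{lift}.
Conversely, the feasible points of \eqref{lift} with $\alpha=c^2$ are
feasible for $\mathcal P(c)$.

\textbf{Lemma~3:} Let $\bW$ solve $\mathcal P(c)$ with value $v$. If
$\tr(\bB\bW)<\theta_2$ or $v\le\theta_2/\lambda$, then
$\bA\succeq v\,\bC(c)$.

These are proved in Subsections VII-B and VII-C.

A feasible point $(\bW,\alpha)$ of \eqref{lift}, with $c=\sqrt\alpha$, is
a KKT point if there are $\mu,\kappa\ge0$ such that
\begin{equation}\label{kkt}
\bS:=\bA-\mu\bC(c)+\kappa\bB\succeq0,\quad\tr(\bS\bW)=0,\quad
\mu\big[\tr(\bC(c)\bW)-1\big]=0,\quad\kappa(\theta_2-\alpha)=0.
\end{equation}
Indeed, these are the stationarity and complementarity conditions for the
Lagrangian
\[
\tr(\bA\bW)-\tr(\bS\bW)+\tau\big[\alpha-\tr(\bB\bW)\big]
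+\psi\big[\eta^2\tr\bW-(\sqrt\alpha-1)^2\big]+\kappa(\alpha-\theta_2)
\]
with $\psi=\mu/(c-1)$, $\tau=\mu/c-\kappa$, and a zero multiplier for
$\alpha\ge\theta_1$.

\textbf{Theorem~1:} The following hold for every $\alpha_0$ and every
choice of the solutions $\bW_i$.
\begin{itemize}
\item[i)] The values $v_i$ are non-increasing. More precisely,
\begin{equation}\label{desc}
v_{i+1}\left(1+\frac{(c_i-c_{i-1})^2}{\theta_2}\right)\le v_i,\qquad i\ge1.
\end{equation}
\item[ii)] The limits $\bar v=\lim v_i$ and $\bar\alpha=\lim\alpha_i$
exist. In particular, the stopping test is met after finitely many
iterations.
\item[iii)] The sequence $\bW_i$ is bounded, and $(\bar\bW,\bar\alpha)$
is a KKT point of \eqref{lift} for each of its accumulation points
$\bar\bW$. If $\bar\alpha<\theta_2$ or $\alpha_0=\|\bQ\bw_0\|^2$, the
vector $\bar\bw$ obtained from $\bar\bW$ by Lemma~1 is also a KKT point
of \eqref{dc}.
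\item[iv)] We have $k(\bar\alpha)=\bar v$. If $k$ is convex, then
$\bar\alpha$ minimizes $k$ and $\bar\bw$ is globally optimal for
\eqref{dc}.
\end{itemize}

The proof is in Subsection VII-D. Parts i)--iii) contain
\cite[Lemma~5]{KV}, whose proof of convergence addresses the values
$v_i$. Accumulation points are unavoidable in iii): if $\bA$ and $\bB$
are multiples of $\bI$, then $\mathcal P(c)$ determines only $\tr\bW$.

\subsection{Each Iteration as an Eigenvalue Problem}
If $\alpha_0=\|\bQ\bw_0\|^2$, then $\bw_0\bw_0^H$ is feasible in the
first iteration. Hence $v_i\le\theta_2/\lambda$ for all $i$, and Lemma~3
gives $1/v_i=\lambda_{\max}(\bA^{-1}\bC(c_{i-1}))$. One may then take
$\bW_i=\bw\bw^H$, where $\bw$ is a principal eigenvector of
$\bA^{-1}\bC(c_{i-1})$ scaled to $\bw^H\bC(c_{i-1})\bw=1$, so no SDP
solver is required. This vector is the closed-form beamformer of
\cite{SGLW} with negative loading $\eta^2c_{i-1}/(c_{i-1}-1)$.

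\section{Examples}
The examples are not used in the proof. In all of them $M=2$, $\eta=1$,
$\gamma=1/2$, $\bQ=\diag(3,2)$, $\bA=\diag(a,1)$ with $a>9/4$, and
$\bw_0=(1/2,0)^T$. Then $\theta_1=9/4$ and $\theta_2=a$. Let $x,y$ be the
diagonal entries of $\bW$. Since $9x+4y=\alpha$, the cost is
$\alpha/4+(a-9/4)x$ and the non-convex constraint is
$5x\ge8\sqrt\alpha-3\alpha-4$. Therefore
\begin{equation}\label{kex}
k(\alpha)=\frac\alpha4+\frac{4a-9}{20}\max\{0,\ 8\sqrt\alpha-3\alpha-4\}.
\end{equation}

\subsection{Example 1: Convexity Can Fail}
Let $a=5$. Then $k$ is strictly concave on $[9/4,4]$, which disproves
\cite[Conjecture~1]{KV}. For $3/2\le c<11/7$, the first diagonal entry of
$\bA^{-1}\bC(c)$ is positive and larger than the second. The unique
solution of $\mathcal P(c)$ thus has $y=0$ and
\[
\alpha-\frac94=\frac{9(2c-3)^2}{4(8c-9)}\le\frac1{14}\Big(c^2-\frac94\Big).
\]
Every run with $\alpha_0\in[9/4,121/49)$ therefore converges to
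$\bar\alpha=9/4$ and $\bar v=5/4$, whereas $k(4)=1$.

\subsection{Example 2: Strict Quasi-Convexity Is Not Enough}
A remark in \cite{KV} suggests that strict quasi-convexity of $k$ would
suffice in iv). Let $a=6$. Then $k$ decreases strictly on $[9/4,4]$ and
increases strictly on $[4,6]$. However, $\bC(3/2)=\frac23\bA$, so
$\diag(1/4,0)$ is one of the solutions of $\mathcal P(3/2)$. A run that
starts at $\alpha_0=9/4$ and always selects it stays at the value
$3/2>k(4)$. Thus the remark fails for the algorithm as stated, which
allows any solution to be selected.

\subsection{Example 3: Stalling at the Upper Bound}
Let $a=19/5$ and $\alpha_0=\theta_2$. Dropping the maximum in \eqref{kex}
and replacing $\sqrt\alpha$ by its tangent at $\theta_2$ gives an affine
lower bound on the cost in $\mathcal P(c_0)$. It is exact at $\theta_2$
and has slope $\frac14+\frac{31}{100}(4/\sqrt{3.8}-3)<0$. Hence
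$\alpha_i=\theta_2$ for all $i$, with $x,y>0$. A KKT point of \eqref{dc}
with two non-zero entries requires $\bC(c)$ to be proportional to $\bA$
at $c=\|\bQ\bw\|$, which means $c=31/17\ne\sqrt{\theta_2}$. So, for
arbitrary starts, the KKT statement must refer to \eqref{lift} and not to
\eqref{dc}.

\section{Conclusion}
The convergence theorem for the POTDC beamformer follows from the
identity \eqref{id} and two rescalings. The proof covers every starting
point and every choice among optimal solutions, and it shows that the
linearization points converge. Convexity of the optimal value function
implies global optimality, but it does not always hold.

\section{Appendix}
\subsection{Proof of Lemma 1}
Write $\bW=\bV\bV^H$, where $\bV$ has $r$ independent columns, and
suppose $r\ge2$. The Hermitian $r\times r$ matrices form a real space of
dimension $r^2>3$. Hence some Hermitian $\bD\ne0$ satisfies
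$\tr(\bX\bV\bD\bV^H)=0$ for $\bX=\bA,\bB,\bI$. Scale $\bD$ by a real
number so that its largest eigenvalue is $1$. Then
$\bV(\bI-\bD)\bV^H\succeq0$ has the same three traces as $\bW$ and
smaller rank. Repeat until the rank is at most one.
\hfill$\blacksquare$

\subsection{Proof of Lemma 2}
Dividing \eqref{lin} by $c-1$ gives $\tr(\bC(c)\bW)\ge1$. This inequality
implies $\alpha\ge c>1$ and, by \eqref{id}, the non-convex constraint of
\eqref{lift}. So $\alpha\ge\theta_1$ holds automatically by (a). The
converse is \eqref{id} with $\alpha=c^2$. The feasible set of
$\mathcal P(c)$ is thus compact, and it contains $c^2\bU$ by (b).
\hfill$\blacksquare$

\subsection{Proof of Lemma 3}
The matrix $\bW$ remains optimal when the constraint
$\tr(\bB\bW)\le\theta_2$ is deleted. In the first case this is an
inactive constraint of a convex problem. In the second case, every matrix
violating it costs more than $\theta_2/\lambda\ge v$ by (c). Now, if
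$t=\bx^H\bC(c)\bx>0$, then $\bx\bx^H/t$ is feasible for the remaining
problem, so $\bx^H\bA\bx\ge vt$. For $t\le0$ this inequality is trivial.
\hfill$\blacksquare$

\subsection{Proof of Theorem 1}
i) Put $t=\tr(\bC(c_i)\bW_i)$. Apply \eqref{id} to $\bW_i$, first with
$c=c_i$ and then with $c=c_{i-1}$, where its left side is non-negative.
This gives
\[
(c_i-1)(t-1)=(c_i-1)^2-\eta^2\tr\bW_i\ge\frac{(c_i-c_{i-1})^2}{c_{i-1}} .
\]
Since $c_{i-1}(c_i-1)\le\theta_2$, we get
$t\ge1+(c_i-c_{i-1})^2/\theta_2$. The matrix $\bW_i/t$ is feasible for
$\mathcal P(c_i)$, so $v_{i+1}\le v_i/t$.

ii) By (c), $v_i\ge\theta_1/\lambda$. Hence $v_i\downarrow\bar v>0$, and
\eqref{desc} gives $c_i-c_{i-1}\to0$. The $\bW_i$ lie in the compact
feasible set of \eqref{lift}, so each accumulation point is feasible for
\eqref{lift} and has cost $\bar v$.

Suppose $\liminf c_i<\limsup c_i$. As the steps tend to zero, every
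number strictly between these limits is an accumulation point of $(c_i)$,
and some term $c_j$ is such a number. Then $(\bW_i)$ has an accumulation
point with $\alpha=c_j^2$. By Lemma~2 it is feasible for
$\mathcal P(c_j)$, so $v_{j+1}\le\bar v$. Thus $v_i=\bar v$ for all
$i>j$, and \eqref{desc} makes $c_i$ eventually constant, a contradiction.

iii) Let $\bar c=\sqrt{\bar\alpha}$ and $\bar\bC=\bC(\bar c)$. Lemma~2
gives $\tr(\bar\bC\bar\bW)\ge1$.

Suppose first that the hypothesis of Lemma~3 holds in infinitely many
iterations. Passing to the limit in $\bA\succeq v_i\bC(c_{i-1})$ gives
$\bS=\bA-\bar v\bar\bC\succeq0$, and then
\[
0\le\tr(\bS\bar\bW)=\bar v\big[1-\tr(\bar\bC\bar\bW)\big]\le0 .
\]
This is \eqref{kkt} with $\mu=\bar v$ and $\kappa=0$.

Otherwise, $\alpha_i=\theta_2$ and $v_i>\theta_2/\lambda$ for all large
$i$. All late iterates, and hence $\bar\bW$, then solve the same convex
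problem $\mathcal P(\bar c)$, where $\bar c^2=\theta_2$. Here
$\theta_1<\theta_2$, since otherwise $\bw_0\bw_0^H$ would be feasible for
$\mathcal P(\bar c)$ at cost $\theta_2/\lambda$. By (b) and \eqref{id},
the matrix $(1-\epsilon)\theta_2\bU$ satisfies both trace constraints of
$\mathcal P(\bar c)$ strictly for small $\epsilon>0$. The multiplier rule
on the cone $\bW\succeq0$ gives $\mu,\kappa\ge0$ that satisfy the last
two conditions of \eqref{kkt} and for which $\bar\bW$ minimizes
$\tr(\bS\bW)$ on this cone. The latter means that $\bS\succeq0$ and
$\tr(\bS\bar\bW)=0$.

If $\bar\alpha<\theta_2$, the first case applies. It also applies if
$\alpha_0=\|\bQ\bw_0\|^2$, because then $v_i\le v_1\le\theta_2/\lambda$.
In that case $\bar\bw^H\bS\bar\bw=0$, so $\bS\bar\bw=0$. Also
$\|\bQ\bar\bw\|=\bar c$ and, by \eqref{id}, $\eta\|\bar\bw\|=\bar c-1$.
The constraint of \eqref{dc} is therefore active, and $\bS\bar\bw=0$ is
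the stationarity condition
\[
\bA\bar\bw=\bar v\left(\frac{\bB\bar\bw}{\|\bQ\bar\bw\|}
-\eta\frac{\bar\bw}{\|\bar\bw\|}\right).
\]

iv) Let $(\bW,\alpha)$ be feasible for \eqref{lift}. Expanding
$\tr(\bS\bW)\ge0=\tr(\bS\bar\bW)$ and using \eqref{kkt} and \eqref{id},
we obtain
\[
\tr(\bA\bW)\ge\bar v+\mu\big[\tr(\bar\bC\bW)-1\big]+\kappa(\theta_2-\alpha)
\ge\bar v-L(\sqrt\alpha-\bar c)^2,\qquad L=\frac{\mu}{\bar c(\bar c-1)}.
\]
Hence $k(\alpha)\ge\bar v-L(\alpha-\bar\alpha)^2$ on
$[\theta_1,\theta_2]$, and $\bar\bW$ shows that $k(\bar\alpha)=\bar v$.
If $k$ is convex, then for $0<t\le1$,
\[
k(\alpha)-\bar v\ge\frac{k(\bar\alpha+t(\alpha-\bar\alpha))-\bar v}{t}
\ge-Lt(\alpha-\bar\alpha)^2 .
\]
Letting $t\to0$ gives $\bar v=\min k$. This is the optimal value of
\eqref{dc}, and $\bar\bw$ attains it.
\hfill$\blacksquare$

\begin{thebibliography}{99}
\bibitem{SGLW} S.~Shahbazpanahi, A.~B. Gershman, Z.-Q. Luo, and K.~M.
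Wong, ``Robust adaptive beamforming for general-rank signal models,''
\emph{IEEE Trans. Signal Process.}, vol.~51, pp.~2257--2269, 2003.
\bibitem{CG} H.~Chen and A.~B. Gershman, ``Robust adaptive beamforming
for general-rank signal models using positive semi-definite covariance
constraint,'' in \emph{Proc. IEEE ICASSP}, 2008, pp.~2341--2344.
\bibitem{XMW} C.~Xing, S.~Ma, and Y.-C. Wu, ``On low complexity robust
beamforming with positive semidefinite constraints,'' \emph{IEEE Trans.
Signal Process.}, vol.~57, pp.~4942--4945, 2009.
\bibitem{KV} A.~Khabbazibasmenj and S.~A. Vorobyov, ``Robust adaptive
beamforming for general-rank signal model with positive semi-definite
constraint via POTDC,'' arXiv:1212.3624, Dec. 2012.
\bibitem{KVj} A.~Khabbazibasmenj and S.~A. Vorobyov, journal version of
\cite{KV}, \emph{IEEE Trans. Signal Process.}, vol.~61, pp.~6103--6117,
2013.
\bibitem{HV} Y.~Huang and S.~A. Vorobyov, ``An inner SOCP approximate
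algorithm for robust adaptive beamforming for general-rank signal
model,'' arXiv:1805.04656, 2018.
\bibitem{BE} A.~Beck and Y.~C. Eldar, ``Strong duality in nonconvex
quadratic optimization with two quadratic constraints,'' \emph{SIAM J.
Optim.}, vol.~17, pp.~844--860, 2006.
\bibitem{Sh} A.~Shapiro, ``First and second order analysis of nonlinear
semidefinite programs,'' \emph{Math. Program.}, vol.~77, pp.~301--320,
1997.
\bibitem{BBT} A.~Beck, A.~Ben-Tal, and L.~Tetruashvili, ``A sequential
parametric convex approximation method with applications to nonconvex
truss topology design problems,'' \emph{J. Global Optim.}, vol.~47,
pp.~29--51, 2010.
\bibitem{MW} B.~R. Marks and G.~P. Wright, ``A general inner
approximation algorithm for nonconvex mathematical programs,''
\emph{Oper. Res.}, vol.~26, pp.~681--683, 1978.
\bibitem{Lu} Z.~Lu, ``Sequential convex programming methods for a class
of structured nonlinear programming,'' arXiv:1210.3039, 2012, revised
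2022.
\bibitem{Pa} G.~Pataki, ``On the rank of extreme matrices in semidefinite
programs and the multiplicity of optimal eigenvalues,'' \emph{Math. Oper.
Res.}, vol.~23, pp.~339--358, 1998.
\bibitem{HZ} Y.~Huang and S.~Zhang, ``Complex matrix decomposition and
quadratic programming,'' \emph{Math. Oper. Res.}, vol.~32, pp.~758--768,
2007.
\bibitem{Os} A.~M. Ostrowski, \emph{Solution of Equations and Systems of
Equations}, 2nd ed. New York: Academic Press, 1966.
\bibitem{Lue} D.~G. Luenberger, \emph{Optimization by Vector Space
Methods}. New York: Wiley, 1969.
\end{thebibliography}
\end{document}
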